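\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}

\begin{document}
\title{Root polytopes, matroid polytopes, and shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular triangulations and boundaries of convex polytopes are shellable. We study what remains of these facts without regularity and without coordinates. Every triangulation of a product of two simplices is shown to be shellable, and so is every central triangulation of the root polytope $\P(A_n^+)$. More generally, this holds for the root polytope of any connected directed graph in which the vertices unreachable from some fixed vertex span no edge. In contrast, we construct a matroid polytope which is not shellable. This answers in the negative the question of whether the Las Vergnas face lattice of an oriented matroid is always shellable.
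\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

This paper is about the shellability of complexes to which line shellings do not apply. We treat two families: nonregular triangulations of root polytopes, for which we find shellings, and matroid polytopes, for which we show that shellings need not exist. We begin with an example.

The root polytope $\P(A_n^+)$ is the convex hull of the origin and the points $e_i-e_j$, $1\le i<j\le n+1$. Gelfand, Graev and Postnikov \cite{GGP} triangulated it by noncrossing alternating trees. M\'esz\'aros \cite{M} used the subdivision algebra to extend this triangulation to the acyclic root polytopes $\P(T)$, and showed that the result is regular and shellable. For $\P(A_3^+)$ the five trees have edge sets
$$\{12,13,14\},\ \{13,14,23\},\ \{14,23,24\},\ \{12,14,34\},\ \{14,24,34\}.$$
Direct each edge from its smaller to its larger end. The numbers of edges pointing toward vertex $1$ are $0,1,1,1,2$, and $1+3x+x^2$ is the $h$-polynomial of the triangulation. We will see that these edges govern a shelling, and that the same is true whichever triangulation we start from.

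Let $G$ be a connected directed graph without loops on the vertex set $[n+1]$. Associate the vector $e_i-e_j$ to the edge $(i,j)$; we do not require $i<j$. Let $\C(G)$ be the cone generated by these vectors. A \textbf{triangulation} of $\C(G)$ is a set $\T$ of spanning trees of $G$ such that the cones $\C(T)$, $T\in\T$, cover $\C(G)$, and $\C(S)\cap\C(T)=\C(S\cap T)$ for $S,T\in\T$. A \textbf{shelling} is a linear order on $\T$ with the following property: if $S$ precedes $T$, then some $T'$ preceding $T$ satisfies $S\cap T\subseteq T'\cap T$ and $|T\setminus T'|=1$.

If $G$ is a complete bipartite graph directed from left to right, then its vectors are the vertices of a product of two simplices. The triangulations of $\C(G)$ are then those of the product which use no new vertices. They need not be regular \cite{D}. When one factor is fixed and has dimension at least two, almost none of them are \cite{S}, and some cannot even be connected to a regular one by flips \cite{L}.

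\begin{theorem}\label{product}
Every triangulation of a product of two simplices which uses no new vertices is shellable.
\end{theorem}

Theorem \ref{product} is a special case of the next result. Given a vertex $r$ of $G$, let $U$ be the set of vertices which cannot be reached from $r$ by a directed path. We call $r$ a \textbf{base vertex} if no edge of $G$ has both ends in $U$. For an edge $e$ of a spanning tree $T$, let $Y(T,e)$ be the vertex set of the component of $T\setminus e$ not containing $r$. The edge $e$ is \textbf{backward} in $T$ if it is directed out of $Y(T,e)$ and $Y(T,e)\not\subseteq U$. Let $B(T)$ be the set of backward edges.

\begin{theorem}\label{root}
If $G$ has a base vertex, then every triangulation $\T$ of $\C(G)$ is shellable. The shelling can be chosen so that $B(T)$ is the smallest face of $T$ contained in no earlier tree. In particular, the $h$-polynomial of $\T$ is $\sum_{T\in\T}x^{|B(T)|}$.
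\end{theorem}

Consider the convex hull of the origin and the vectors of $G$. A face-to-face triangulation of it on these points is \textbf{central} if every maximal simplex has the origin as a vertex. Such a triangulation is a cone over a triangulation of $\C(G)$. Thus Theorem \ref{root} shells all central triangulations of $\P(A_n^+)$, and of $\P(T)$ whenever the nonleaf vertices of the tree $T$ can be reached from a single vertex. It also applies to every strongly connected graph, hence to the convex hull of all roots of $A_n$ and to all symmetric edge polytopes.

Orienting tree edges relative to a fixed vertex is an old idea. It underlies Cunningham's anticycling rule for network flows \cite{C}, and Higashitani, Jochemko and Micha{\l}ek \cite{HJM} count edges in this way to compute $h^*$-polynomials. For bipartite graphs, Postnikov \cite{P} determined the degree sequences of the trees in any triangulation, and K\'alm\'an and Postnikov \cite{KP} determined its $h$-polynomial. The new ingredient in Theorem \ref{root} is the Acyclicity Lemma (Lemma \ref{acyclic}), which takes the place of a height function.

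One might expect a more general reason for Theorem \ref{root}. A regular triangulation is the lower boundary of a convex polytope, and many nonregular ones arise in the same way from oriented matroids \cite[Section 9.6]{OM}. The faces of an acyclic oriented matroid form its \textbf{Las Vergnas lattice}, and the oriented matroid is a \textbf{matroid polytope} if each of its elements is a face. This lattice is the face lattice of a regular cell decomposition of a sphere, and the \emph{opposite} lattice is always shellable, by work of Edmonds, Mandel and Lawrence. Whether the Las Vergnas lattice itself is shellable, that is, whether the theorem of Bruggesser and Mani \cite{BM} extends to matroid polytopes, has to our knowledge remained open. See \cite[Sections 4.3 and 9.1]{OM} for background.

\begin{theorem}\label{matroid}
There is a matroid polytope whose Las Vergnas lattice is not shellable.
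\end{theorem}

Here shellability has its usual meaning for regular cell complexes, recalled in Section \ref{sec:om}. The construction starts from Richter-Gebert's arrangement of pseudoplanes in which one pseudoplane bounds no simplicial region \cite{RG}. Hall \cite{H} used an arrangement of this kind to find a partial shelling of a cross-polytope which cannot be completed. To exclude \emph{all} shellings, we combine many copies of the arrangement by a variant of the Lawrence construction \cite[Section 9.3]{OM}. The Hales--Jewett theorem then shows that every ordering of the facets is obstructed by one of the copies.

The plan of the paper is the following. Section \ref{sec:acyclic} contains the Acyclicity Lemma, and Section \ref{sec:root} the proofs of Theorems \ref{product} and \ref{root}. In Section \ref{sec:om} we collect what we need about oriented matroids. In Section \ref{sec:build} we construct the matroid polytope of Theorem \ref{matroid} and state the Segment Lemma, which is proved in Section \ref{sec:segment}. We deduce Theorem \ref{matroid} in Section \ref{sec:end}.

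\section{The Acyclicity Lemma}
\label{sec:acyclic}

In this section and the next, $r$ is a base vertex of $G$ and $\T$ is a triangulation of $\C(G)$. We first interpret backward edges geometrically. Define $z\in\mathbb{R}^{n+1}$ by
$$z_u=1\ \text{ for } u\in U,\qquad z_v=-(n+1)\ \text{ for } v\notin U\cup\{r\},\qquad \sum_i z_i=0.$$

\begin{lemma}\label{z}
The vector $z$ lies in $\C(G)$. When $z$ is expanded in the vectors of a spanning tree $T$, the backward edges have negative coefficients and all other edges have positive coefficients.
\end{lemma}

\begin{proof}
No edge enters $U$ from outside and no edge lies inside $U$. So all edges at a vertex $u\in U$ are directed away from $u$. Choose one such edge $(u,s(u))$ for each $u$. Then
$$z=\sum_{u\in U}(e_u-e_{s(u)})+\sum_{v\notin U\cup\{r\}}\bigl(n+1-|s^{-1}(v)|\bigr)(e_r-e_v).$$
Each $e_r-e_v$ here is the sum of the vectors along a directed path, so $z\in\C(G)$.

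Let $e\in T$ and $Y=Y(T,e)$, and put $z(Y)=\sum_{i\in Y}z_i$. The coefficient of $e$ is $z(Y)$ if $e$ is directed out of $Y$, and $-z(Y)$ otherwise. If $Y\not\subseteq U$, then $z(Y)<0$, and the claim follows. If $Y\subseteq U$, then $Y$ is a single vertex because it is connected. In this case $e$ is directed out of $Y$ and has coefficient $1$.
\end{proof}

Let $T\in\T$, $e\in B(T)$ and $Y=Y(T,e)$. By Lemma \ref{z}, the hyperplane spanned by $\C(T\setminus e)$ has points of $\C(G)$ strictly on both sides. Hence $T\setminus e$ lies in a second tree $T'=(T\setminus e)\cup e'$ of $\T$, on the other side of this hyperplane. The hyperplane is given by the vanishing of the coordinate sum over $Y$, so $e'$ is directed into $Y$. We call the passage from $T$ to $T'$ the \textbf{pivot} at $e$, and write $T\to T'$.

\begin{lemma}\label{acyclic} \textbf{(Acyclicity Lemma)}
There is no sequence of pivots $T_0\to T_1\to\cdots\to T_k=T_0$ with $k\geq1$.
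\end{lemma}

\begin{proof}
Suppose there is. Let $X$ be the vertex set of the component of $r$ in the forest $T_0\cap\cdots\cap T_k$. Since $T_0\ne T_1$, we have $X\neq[n+1]$, so $T_0$ has an edge $f$ with exactly one end in $X$. By the choice of $X$, the edge $f$ does not lie in all the trees. As the sequence is closed, one pivot deletes $f$ and another pivot adds it.

At every pivot in the sequence the set $Y$ is disjoint from $X$, because $X$ is connected to $r$ by edges which are never deleted. When $f$ is deleted it is directed out of $Y$, so its tail is not in $X$. When $f$ is added it is directed into $Y$, so its head is not in $X$. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{product} and \ref{root}}
\label{sec:root}

\noindent\textit{Proof of Theorem \ref{root}.}
By the Acyclicity Lemma we can order $\T$ linearly so that every pivot leads to an earlier tree. We show that any such order is a shelling.

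Let $F$ be a subset of a tree in $\T$, and let $v_F$ be the sum of its vectors. If $B(T)\subseteq F\subseteq T$, then by Lemma \ref{z} the point $z+cv_F$ lies in the interior of $\C(T)$ for all large $c$. So at most one $T\in\T$ satisfies $B(T)\subseteq F\subseteq T$. The first tree containing $F$ does satisfy this condition, since a pivot at an edge outside $F$ would give an earlier tree containing $F$. Therefore
\begin{equation}\label{first}
T\text{ is the first tree containing }F\iff B(T)\subseteq F\subseteq T.
\end{equation}

Now let $S$ precede $T$. Applying \eqref{first} to $F=S\cap T$, we find an edge $e\in B(T)\setminus S$. The pivot at $e$ gives an earlier tree $T'$ with $T'\cap T=T\setminus e\supseteq S\cap T$. Thus the order is a shelling, and the remaining assertions follow from \eqref{first}.
\qed

\medskip
\noindent\textit{Proof of Theorem \ref{product}.}
Let $G$ be a complete bipartite graph directed from left to right, and let $r$ be a left vertex. Then $U$ consists of the other left vertices, so $r$ is a base vertex and Theorem \ref{root} applies.
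\qed

\medskip
In the case of a product, $|B(T)|$ is the number of left vertices other than $r$ which are not leaves of $T$.

\section{Shellings and extensions of oriented matroids}
\label{sec:om}

In this section we prepare for the proof of Theorem \ref{matroid}. We use the terminology of \cite{OM}. It helps to think of the elements of an oriented matroid as linear forms, and of a covector as the list of their signs at a point. We write $Y\le Z$ if $Z$ agrees with $Y$ wherever $Y$ is nonzero.

Let $\M$ be acyclic. Its nonnegative covectors form a graded lattice $\F(\M)$, whose open intervals have spheres as order complexes \cite[Section 4.3]{OM}. We call its atoms \textbf{vertices} and its elements of rank two \textbf{edges}. The vertices are the nonnegative cocircuits, and every edge lies above exactly two of them.

The Las Vergnas lattice is the opposite of $\F(\M)$, so its facets are our vertices. A shelling of it is a recursive coatom ordering \cite[Section 4.7]{OM}, which is the same as a recursive atom ordering of $\F(\M)$. We need just one consequence. Call a linear order on the vertices \textbf{connected} if the following holds for every $Z\in\F(\M)$: the vertices below $Z$ in any initial segment are connected to each other by edges among themselves.

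\begin{lemma}\label{connected}
If the Las Vergnas lattice of $\M$ is shellable, then there is an order on the vertices such that both it and its reverse are connected.
\end{lemma}

\begin{proof}
A recursive atom ordering of $\F(\M)$ yields a shelling of its order complex in which the maximal chains are sorted first by their atoms \cite[Theorem 3.2 and its proof]{BW}. Let $Z$ have rank at least three, the other cases being trivial. The order complex of the interval $(0,Z)$ is a link in this complex, so it inherits a shelling. It is a simplicial sphere, so the reverse order is a shelling too.

Consequently, any two chains in an initial or a final segment are joined by a sequence of chains in that segment, with consecutive chains differing in one element. Two consecutive chains either have the same atom, or their atoms are the two vertices of a common edge.
\end{proof}

Let $a_1,\ldots,a_k$ be independent elements of an oriented matroid $\K$, and let $s_1,\ldots,s_k$ be signs. The \textbf{lexicographic extension} of $\K$ by $p=[s_1a_1,\ldots,s_ka_k]$ imitates the form $s_1a_1+\epsilon s_2a_2+\epsilon^2s_3a_3+\cdots$. It has the same rank as $\K$ and the following properties \cite[Proposition 7.1.4 and Section 7.2]{OM}.

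\medskip

(L1) Each cocircuit $Y$ of $\K$ extends to a cocircuit. Its sign at $p$ is the first nonzero sign among the $s_iY(a_i)$, or zero if there is none.

(L2) In every covector $Z$, the signs $-Z(p),s_1Z(a_1),\ldots,s_kZ(a_k)$ are either all zero or include both $+$ and $-$.

(L3) Every cocircuit not described in (L1) restricts on $\K$ to a composition $Y_1\circ Y_2$ of two conformal cocircuits of $\K$ whose extensions have opposite nonzero signs at $p$.

(L4) The extension commutes with restriction to any set containing $a_1,\ldots,a_k$. If $\K$ is uniform of rank $k$, then so is the extension.

\medskip

The next lemma corresponds to letting $\epsilon$ tend to zero.

\begin{lemma}\label{round}
Let $\K_0,\ldots,\K_m$ be oriented matroids such that $\K_t$ is the lexicographic extension of $\K_{t-1}$ by an element $p_t=[+a_t,\ldots]$. Put $\pi(e)=e$ for the elements of $\K_0$, and $\pi(p_t)=\pi(a_t)$. For each nonzero covector $Z$ of $\K_m$ there is a cocircuit $Y$ of $\K_0$ such that
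$$Z(e)=Y(\pi(e))\quad\text{whenever}\quad Y(\pi(e))\ne0.$$
\end{lemma}

\begin{proof}
Choose a cocircuit $Y'\le Z$ of $\K_m$. If $m=0$ we are done. Otherwise we claim that $\K_{m-1}$ has a cocircuit $Y''$ below the restriction of $Y'$ with $Y''(a_m)\in\{0,Y'(p_m)\}$. If $Y'$ is as in (L1), take its restriction. If $Y'$ is as in (L3), then $Y_1$ and $Y_2$ cannot both be nonzero at $a_m$, as they would then agree at $p_m$. Take one which vanishes at $a_m$. Now apply induction on $m$ to $Y''$.
\end{proof}

\begin{lemma}\label{glue}
Let $\K$ and $\N$ be oriented matroids whose common elements $x_1,\ldots,x_k$ are independent in $\K$ and form a basis of $\N$. There is an oriented matroid on the union of their ground sets which has the rank of $\K$ and restricts to both $\K$ and $\N$.
\end{lemma}

\begin{proof}
Form the direct sum $\K\oplus\N$, writing $x_i'$ for the copy of $x_i$ in $\N$. Extend it successively by $p_i=[x_i,-x_i']$, $i\in[k]$. Any two of $x_i,x_i',p_i$ span the third. So the $k$ elements $p_i$ raise the rank of $\K$ by $k$, and they also raise the rank of $\N$ by $k$. Contracting them therefore leaves the restrictions to $\K$ and to $\N$ unchanged, and gives the rank of $\K$. By (L2), the elements $x_i$ and $x_i'$ have the same sign in every covector of the contraction. Delete the $x_i'$.
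\end{proof}

\section{The construction of the matroid polytope}
\label{sec:build}

In this section we describe the building block of the construction and then assemble its copies. We rely on the following result of Richter-Gebert \cite{RG}; see also \cite{BR}: \emph{there is a uniform oriented matroid of rank $4$ on $20$ elements with an element $g$ that bounds no simplicial tope.}

Call the other elements $\ell_1,\ldots,\ell_{19}$. Add $x_1,\ldots,x_4$ by performing the lexicographic extension $[g,\ell_1,\ell_2,\ell_3]$ four times, and then delete $g$. The result is a uniform oriented matroid $\N$ of rank $4$.

A \textbf{point} is a cocircuit of $\N$ which is nonnegative on $x_1,\ldots,x_4$. Every point vanishes on exactly three elements. The four points which vanish on three of the $x_i$ are the \textbf{corners}. We say that a point $b$ \textbf{lies between} points $a$ and $c$ if two elements of $\N$ vanish on all three points, and some $\ell_i$ v anishes on $b$ and has opposite nonzero signs on $a$ and $c$.

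\begin{lemma}\label{web}
$(i)$ Every point which is not a corner lies between two points that vanish on fewer of the $\ell_i$ than it does.

$(ii)$ There is a nonempty set $S$ of points, each of which lies between two points of $S$.
\end{lemma}

\begin{proof}
$(i)$ Let $b$ vanish on $\ell_i$, and contract the other two elements on which $b$ vanishes. The result is uniform of rank $2$, hence realizable by lines in the plane. At least two of $x_1,\ldots,x_4$ remain, and those which remain are positive on $b$. They cut out a pointed cone with $b$ in its interior. Take its two extreme rays for $a$ and $c$.

$(ii)$ Let $S$ consist of the cocircuits of Richter-Gebert's oriented matroid which are positive on $g$. By (L1) these give points of $\N$. Suppose that $b\in S$ does not lie between two points of $S$. After relabeling, $b$ vanishes on $\ell_1,\ell_2,\ell_3$. For each $i\in[3]$ there is then a sign $s_i$ such that no member of $S$ has sign $s_i$ on $\ell_i$ and vanishes on the other two of these elements.

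Let $c_i$ be the cocircuit with sign $s_i$ on $\ell_i$ which vanishes on the other two and on $g$. For $k>3$ we have $c_i(\ell_k)=b(\ell_k)$. Otherwise, eliminating $\ell_k$ between $b$ and $c_i$ would give a member of $S$ of the excluded kind. So each $\ell_k$ with $k>3$ has the same sign on all four vertices $b,c_1,c_2,c_3$ of the simplex
$$g\geq0,\quad s_1\ell_1\ge0,\quad s_2\ell_2\ge0,\quad s_3\ell_3\ge0.$$
No element cuts this simplex, so it is a simplicial tope bounded by $g$. This is a contradiction.
\end{proof}

Part $(ii)$ is where nonrealizability enters: a finite subset of a real affine space always has an extreme point.

Next we choose the pattern along which copies of $\N$ are glued.

\begin{lemma}\label{ramsey}
There are a finite set $Q$, a family $\mathcal{A}$ of $4$-element subsets of $Q$, and $19$-element sets $J(A)\subset[37]$ for $A\in\mathcal{A}$, with the following properties.

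$(i)$ Distinct members of $\mathcal{A}$ have at most one common element.

$(ii)$ For every coloring of $Q$ with $38$ colors there is a color such that each $19$-element subset of $[37]$ equals $J(A)$ for some $A\in\mathcal{A}$ entirely of that color.
\end{lemma}

\begin{proof}
Let $k=4\binom{37}{19}$. By the Hales--Jewett theorem \cite{HJ} there is an $h$ such that every coloring of $Q=[k]^h$ with $38$ colors has a monochromatic combinatorial line. Partition each combinatorial line into $4$-element sets, and label these bijectively by the $19$-element subsets of $[37]$. Property $(i)$ holds since distinct combinatorial lines share at most one element.
\end{proof}

A \textbf{block} is a member of $\mathcal{A}$ or a one-element subset of $Q$. For a one-element block $A$ we put $J(A)=\emptyset$. We construct an oriented matroid $\widehat{\M}$ in three steps.

\medskip

\textbf{Step 1.} Start with independent elements $x_q$, $q\in Q$. For each $A\in\mathcal{A}$ use Lemma \ref{glue} to attach a copy $\N_A$ of $\N$. In this copy $x_1,\ldots,x_4$ are the elements $x_q$, $q\in A$, and $\ell_1,\ldots,\ell_{19}$ are new elements $\ell_{A,j}$, $j\in J(A)$. Call the result $\M_0$. The elements $x_q$ form a basis of it.

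\textbf{Step 2.} Add coloops $y_1,\ldots,y_{37}$. Then for each block $A$ and each $j\in[37]$ add, in any order,
$$w_{A,j}=[\,y_j,\ (x_q)_{q\notin A}\,].$$

\textbf{Step 3.} For each $A\in\mathcal{A}$ and $j\in J(A)$ add
$$u_{A,j}=[\,w_{A,j},\ (x_q)_{q\in A}\,],\qquad d^{+}_{A,j}=[\,u_{A,j},\ell_{A,j}\,],\qquad d^{-}_{A,j}=[\,u_{A,j},-\ell_{A,j}\,].$$

\medskip

Define
$$E_j=\{w_{A,j}\mid j\notin J(A)\}\cup\{d^+_{A,j},d^-_{A,j}\mid j\in J(A)\},$$
where $A$ ranges over all blocks. Let $\M$ be the restriction of $\widehat{\M}$ to
$$E=\{x_q\mid q\in Q\}\cup E_1\cup\cdots\cup E_{37}.$$
The elements $x_q$ together with any one element of $E_j$ span $y_j$. Hence $\M$ and $\widehat{\M}$ both have rank $|Q|+37$. Every cocircuit of $\M$ extends uniquely to a covector of $\widehat{\M}$, and we identify the two.

Consider the basis of $\widehat{\M}$ formed by all $x_q$ and $y_j$. Let $X_q$, respectively $Y_j$, be the cocircuit which is positive on $x_q$, respectively $y_j$, and zero on the rest of this basis. By (L1) their signs on $E$ are as follows.

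\begin{itemize}
\item $Y_j$ is positive on $E_j$ and zero on the rest of $E$.
\item $X_q$ is zero on the $x_{q'}$ with $q'\neq q$ and on the $w_{A,j}$ with $q\in A$, and is positive on the rest of $E$.
\end{itemize}

Each of these zero sets has rank $|Q|+36$; for $X_q$ use the elements $w_{\{q\},j}$. So all $X_q$ and $Y_j$ are vertices of $\F(\M)$. Their composition is positive on $E$, so $\M$ is acyclic.

For $A\in\mathcal{A}$, let $\F_A$ be the set of members of $\F(\M)$ which vanish on $x_q$ for all $q\notin A$ and on $w_{A,j}$ for all $j\notin J(A)$. We say that a vertex in $\F_A$ is \textbf{over} a point $b$ of $\N_A$ if its restriction to $\N_A$ is $b$. For instance, the vertices $X_q$, $q\in A$, are over the four corners.

The following lemma translates betweenness in $\N_A$ into a constraint on shellings.

\begin{lemma}\label{segment} \textbf{(Segment Lemma)}
Fix a connected order on the vertices of $\F(\M)$ and a set $A\in\mathcal{A}$. Let the point $b$ of $\N_A$ lie between $a$ and $c$. Suppose that $V,V'\in\F_A$ are vertices over $a$ and $c$ which precede $Y_j$ for all $j\in J(A)$. Then some vertex in $\F_A$ over $b$ strictly precedes the later of $V$ and $V'$.
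\end{lemma}

\section{The proof of the Segment Lemma}
\label{sec:segment}

The elements $\ell_{A,j}$ do not belong to $\M$. We first show that $\M$ nevertheless detects where they vanish.

\begin{lemma}\label{wall}
Let $A\in\mathcal{A}$ and $j\in J(A)$. Let $Z$ be a covector of $\widehat{\M}$ whose restriction to $E$ lies in $\F_A$, is nonzero on some $x_q$, and vanishes on some element of $E_j$. Then
$$Z(\ell_{A,j})=0\iff Z(d^+_{A,j})=Z(d^-_{A,j})=0.$$
\end{lemma}

\begin{proof}
If both $d^{\pm}_{A,j}$ vanish, then (L2) gives $Z(u_{A,j})=-Z(\ell_{A,j})$ and $Z(u_{A,j})=Z(\ell_{A,j})$. Hence $Z(\ell_{A,j})=0$.

Conversely, let $Z(\ell_{A,j})=0$. Restrict $\widehat{\M}$ to the elements of $\M_0$ together with those elements from Steps 2 and 3 which have index $j$. By (L4) we may apply Lemma \ref{round} to this restriction, with $\K_0$ consisting of its elements from Steps 1 and 2. Here $\pi(d^{\pm}_{B,j})=w_{B,j}$. Let $Y$ be the resulting cocircuit of $\K_0$.

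Since $Y\le Z$ on $\K_0$, we have
$$Y(x_q)\geq0\ \text{ for all }q,\qquad Y(x_q)=0\ \text{ for }q\notin A,\qquad Y(\ell_{A,j})=0.$$
Also $Y(w_{A,j})\geq0$, because $Z(d^+_{A,j})\geq0$. By (L2), it follows that $Y(y_j)=Y(w_{A,j})\geq0$.

We claim that $Y(w_{B,j})=+$ for every block $B\ne A$. If not, then (L2) forces $Y$ to vanish on $y_j$ and on all $x_q$ with $q\notin B$. Now $|A\cap B|\le1$, and $Y$ cannot vanish on a basis of $\K_0$. So $Y$ is nonzero on exactly one $x_q$, and $q\in A$. Its restriction to $\N_A$ is then a corner. As $\N_A$ is uniform, this contradicts $Y(\ell_{A,j})=0$ and proves the claim.

By the claim and the choice of $Y$, the covector $Z$ is positive on all elements of $E_j$ other than $d^{\pm}_{A,j}$. So $Z$ vanishes on one of these two. Since $Z(\ell_{A,j})=0$, property (L2) shows that $Z$ vanishes on $u_{A,j}$, and then on both $d^{\pm}_{A,j}$.
\end{proof}

\noindent\textit{Proof of the Segment Lemma (Lemma \ref{segment}).}
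Since the order is connected, there is a path
$$V=V_0,V_1,\ldots,V_k=V'$$
of vertices below $V\circ V'$, none of which comes after the later of $V$ and $V'$. All of them lie in $\F_A$.

No $V_t$ equals any $Y_j$. For $j\in J(A)$ this is because $Y_j$ comes too late in the order, and for $j\notin J(A)$ it is because $Y_j\notin\F_A$. The support of $Y_j$ in $E$ is $E_j$, so a member of $\F(\M)$ which is positive on all of $E_j$ lies above $Y_j$. It follows that each vertex $V_t$, and each edge $V_t\circ V_{t+1}$, vanishes on some element of every $E_j$.

Moreover, each $V_t$ is nonzero on some $x_q$. Otherwise it vanishes on all of $\M_0$, and by (L2) its sign is constant on each $E_j$, which would make it zero. Thus Lemma \ref{wall} applies to every $V_t$ and every $j\in J(A)$.

Consider the two elements of $\N_A$ which vanish on $a$, $b$ and $c$. We claim that they vanish on every $V_t$. For an element $x_q$ this holds because $V_t\le V\circ V'$ on $E$. For an element $\ell_{A,i}$, Lemma \ref{wall} shows that both $d^{\pm}_{A,i}$ vanish on $V$ and $V'$. So they vanish on $V_t$, and by the same lemma so does $\ell_{A,i}$.

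Let $\ell_{A,j}$ be the element which vanishes on $b$ and has opposite signs on $a$ and $c$. Suppose that it vanishes on no $V_t$. Then it has opposite signs on some $V_t$ and $V_{t+1}$. Covector elimination in $\widehat{\M}$ gives a covector $Z$ with $Z(\ell_{A,j})=0$. It agrees with $V_t\circ V_{t+1}$ on $E$, since no element of $E$ separates the two vertices. By Lemma \ref{wall}, both $d^{\pm}_{A,j}$ vanish on $Z$, and hence on $V_t$. But then $V_t(\ell_{A,j})=0$, a contradiction.

So some $V_t$ vanishes on all three elements on which $b$ vanishes. Its restriction to $\N_A$ is nonzero and is nonnegative on the $x_q$, and therefore equals $b$. This vertex differs from $V$ and $V'$, so it strictly precedes the later of them.
\qed

\section{Proof of Theorem \ref{matroid}}
\label{sec:end}

Suppose that the Las Vergnas lattice of $\M$ is shellable, and take an order on the vertices as in Lemma \ref{connected}. Color each $q\in Q$ by the number of the vertices $Y_1,\ldots,Y_{37}$ which precede $X_q$. Let $s$ be the color provided by Lemma \ref{ramsey}$(ii)$.

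If $s\le18$, let $J$ index the last $19$ of the $Y_j$. If $s\geq19$, let $J$ index the first $19$ and reverse the order. Choose $A\in\mathcal{A}$ of color $s$ with $J(A)=J$. In both cases we have a connected order in which
\begin{equation}\label{sep}
X_q\ \text{ precedes }\ Y_j\qquad\text{for all }q\in A\text{ and }j\in J(A).
\end{equation}

Call a point of $\N_A$ \textbf{early} if some vertex in $\F_A$ over it precedes all $Y_j$ with $j\in J(A)$. The corners are early by \eqref{sep}. By the Segment Lemma, a point lying between two early points is early. So by Lemma \ref{web}$(i)$ and induction, all points are early.

For a point $b$, let $t(b)$ be the position of the first vertex in $\F_A$ over $b$. Since all points are early, the Segment Lemma gives
$$t(b)<\max\{t(a),t(c)\}$$
whenever $b$ lies between $a$ and $c$. This fails for a point $b$ which maximizes $t$ on the set $S$ of Lemma \ref{web}$(ii)$. Hence the Las Vergnas lattice of $\M$ is not shellable.

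Finally, delete from $\M$ the elements which are not extreme, and keep one element from each remaining parallel class. This does not change the Las Vergnas lattice, and it leaves a matroid polytope \cite[Section 9.1]{OM}.
\qed

\begin{remark}
Two questions are left open. First, we do not know whether Theorem \ref{root} holds for graphs without a base vertex, and in particular for all acyclic root polytopes $\P(T)$. Second, the matroid polytope of Theorem \ref{matroid} is not simplicial, and its rank is enormous. We do not know whether simplicial matroid polytopes are always shellable.
\end{remark}

\end{document}
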